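# Stable tunneling of solitons in a variable coefficients nonlinear Schrödinger equation with a non-fading $\mathcal{PT}$-symmetric Rosen–Morse potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all sech-shaped solitons of a variable coefficients nonlinear Schrödinger equation that are matched to a $\mathcal{PT}$-symmetric Rosen–Morse guide of varying width and axis. The dispersion, nonlinearity, tapering and gain strength can be prescribed independently. The Rosen–Morse solitons known so far are unstable whenever their total gain is infinite. We prove that the new family contains solitons that are nonlinearly and exponentially stable, against localized analytic perturbations, although the gain and loss never fade. For perturbations analytic in a strip of half-width $\rho\le\pi/2$, the threshold is $\tau_\infty=\rho$, where $\tau_\infty$ is the total effective dispersion. As a result, a suitably chirped soliton of any power tunnels stably through nonlinear and dispersion barriers of any height, without tapering.

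## 1 Introduction

Optical solitons [1] can be controlled by varying the dispersion and nonlinearity of the medium along the propagation direction [2]. A localized variation acts as a barrier or well. The passage of a soliton through it is known as nonlinear tunneling [3].

Complex $\mathcal{PT}$-symmetric potentials give further control through balanced gain and loss [4]. The Rosen–Morse potential is unusual among them, because its imaginary part, $\tanh x$, does not vanish at infinity. Midya and Roychoudhury [5] obtained its exact solitons in the nonlinear Schrödinger (NLS) equation. Their numerical analysis found them unstable for all parameters, owing to the gain far from the guide. Stable Rosen–Morse solitons were later reported numerically for the Ginzburg–Landau equation, with dissipative terms that break the $\mathcal{PT}$ symmetry [6], and for a nonlocal equation with almost vanishing gain [7].

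Manikandan, Sudharsan and Senthilvelan [8] carried the soliton of [5] over to variable coefficients and studied its tunneling. Their construction fixes both the tapering and the gain in terms of the dispersion and nonlinearity, and it contains no stability analysis. Related constructions exist for other potentials [9]. Solitons in moving Scarf-II wells were simulated in [10].

In this work we let the axis of the Rosen–Morse guide move toward its gain side. This removes both conditions of [8] on the coefficients (Theorem 1). It also lets the guide overtake the amplified radiation and leave it in the lossy region. Our main result is that the soliton then becomes exponentially stable (Theorem 2), with a sharp threshold and rate (Theorem 3). To our knowledge these are the first stable solitons of the local NLS equation with a $\mathcal{PT}$-symmetric Rosen–Morse potential and non-fading gain.

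Several ingredients are borrowed. Convective instability is a classical notion [11], which has been applied to $\mathcal{PT}$ lattices [12] and to solitons with gain [13]. Exponential weights for convected perturbations go back to [14]. Shrinking strips of analyticity are the standard device of Cauchy–Kovalevskaya theory [15].

Section 2 derives the solitons, Sec. 3 determines their stability, Sec. 4 treats barriers and wells, and Sec. 5 concludes.

## 2 Model and similarity transformation

We consider the model of [8] with a guide of width $m(z)>0$ and axis $x_c(z)$:

$$
i\psi_z+\frac{\beta(z)}2\psi_{xx}+R(z)|\psi|^2\psi+\alpha(z)x^2\psi+\big[v_0(z)S^2+i\gamma(z)T\big]\psi=0, \tag{1}
$$

$$
S=\operatorname{sech}\xi,\qquad T=\tanh\xi,\qquad \xi=\frac{x-x_c(z)}{m(z)} .
$$

The dispersion $\beta>0$, nonlinearity $R$ (of either sign), tapering $\alpha$ and gain strength $\gamma$ are continuous for $z\ge0$. At every $z$ the potential in brackets is $\mathcal{PT}$-symmetric about the axis.

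We seek all classical solutions $\psi=A(z)Se^{i\Phi(x,z)}$ with $A>0$, $\Phi$ real and $\psi(\cdot,z)\in H^1$. The imaginary part of (1) is

$$
\partial_z(A^2S^2)+\beta\,\partial_x(A^2S^2\Phi_x)=-2\gamma A^2S^2T .
$$

Integration over $x$ shows that the power $P=2A^2m$ is constant. The equation then becomes $\partial_x[S^2(\beta\Phi_x-x_c'-m'\xi-\gamma m)]=0$. The flux vanishes at infinity, so $\Phi=c_2x^2+c_1x+c_0$ with

$$
c_2=\frac{m'}{2\beta m},\qquad \beta c_1=\gamma m+m\,(x_c/m)' .
$$

Define

$$
g=\frac{\beta}{m^2},\qquad r=\frac{PR}{2m},\qquad \tau(z)=\int_0^z g,\qquad G(z)=\int_0^z\gamma,\qquad \tau_\infty=\tau(\infty).
$$

The real part of (1) is

$$
-\Phi_z-\tfrac12\beta\Phi_x^2+\alpha x^2+\tfrac12g+(v_0+r-g)S^2=0 .
$$

Since $x^2,x,1,S^2$ are linearly independent, this is equivalent to

$$
c_2'+2\beta c_2^2=\alpha,\qquad (mc_1)'=0,\qquad 2c_0'=g-\beta c_1^2,\qquad v_0=g-r .
$$

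Every step is reversible, so we have proved the following.

**Theorem 1.** *Equation (1) has a solution with $|\psi|=A(z)\operatorname{sech}\xi$ if and only if, for some constants $P>0$, $b$ and $x_0$,*

$$
(m'/\beta)'=2\alpha m,\qquad x_c=m\,(x_0+b\tau-G),\qquad v_0=g-r. \tag{2}
$$

*Up to a constant phase, the solution is*

$$
\psi=\sqrt{\frac P{2m}}\,\operatorname{sech}\xi\;e^{i\Phi},\qquad \Phi=\frac{m'x^2}{2\beta m}+\frac{bx}{m}+\frac{1-b^2}{2}\,\tau. \tag{3}
$$

Thus $\beta,R,\alpha,\gamma$ are arbitrary, and (2) determines the matching guide for as long as $m>0$. Up to normalization, the solitons of [8] form the subfamily in which $x_c=0$, $\gamma=bg$ and $r/g$ is constant.

To study nearby solutions, put $\psi=\sqrt{P/2m}\;u(\xi,z)e^{i\Phi}$. We also allow a continuous error $d(z)$ in the depth, $v_0=g-r+d$. Then (1) becomes

$$
u_z=\mathcal Au-\gamma Tu+i\big[(g-r+d)S^2+r|u|^2\big]u,\qquad \mathcal A=-\gamma\partial_\xi+\frac{ig}2(\partial_\xi^2-1). \tag{4}
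$$

For $d=0$ the soliton is $u=S$.

After the drift is removed and $\tau$ is taken as evolution variable, (4) is a cubic NLS equation with locally bounded coefficients. Its $L^2$ norm grows at most like $\exp\int|\gamma|$. The standard Strichartz argument [16] therefore gives unique global $H^1$ solutions. On compact $z$-intervals they are bounded in terms of the initial $H^1$ norm.

## 3 Dynamical characteristics of the solitons

We take $\gamma\ge0$, so the gain lies in $\xi<0$. The opposite sign follows by reflection. We write $\|\cdot\|$ for the $L^2$ norm.

### 3.1 Unrestricted perturbations

**Proposition 1.** *Let $d=0$, $\eta_0\in H^1$ and $Z>0$. Let $u_D$ solve (4) with input $S+\eta_0(\cdot+D)$. Then*

$$
\liminf_{D\to\infty}\ \inf_\theta\|u_D(Z)-e^{i\theta}S\|\ge e^{G(Z)}\|\eta_0\|.
$$

*Proof.* Let $\zeta$ solve $\zeta_z=\mathcal A\zeta+\gamma\zeta+ir|\zeta|^2\zeta$ with $\zeta(0)=\eta_0$. Then $\|\zeta(z)\|=e^{G(z)}\|\eta_0\|$. Put $\zeta_D=\zeta(\cdot+D)$.

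On $[0,Z]$, the function $S+\zeta_D$ solves (4) up to a residual bounded by $C\min(1,e^\xi)|\zeta_D|$. By dominated convergence this residual tends to zero in $L^1(0,Z;L^2)$. Both $u_D$ and $S+\zeta_D$ are bounded uniformly in $D$, so Gronwall's inequality gives $\|u_D(Z)-S-\zeta_D(Z)\|\to0$. Finally, $\int S\zeta_D(Z)\,d\xi\to0$. ∎

For the solitons of [8] with $b>0$ we have $G=b\tau$, and (4) is autonomous in $\tau$. They are therefore orbitally stable in $H^1$ exactly when $\tau_\infty<\infty$, that is, when the total gain is finite. Stability in that case is just continuous dependence on a bounded $\tau$-interval.

From now on we consider infinite total gain and assume

$$
G(\infty)=\infty,\qquad g+|r|\le p:=p_0+K\gamma,\qquad 0\le p_0\in L^1(0,\infty),\quad K\ge1. \tag{H}
$$

No smallness of $\gamma$, $P$ or $K$ is required. By Proposition 1, the class of perturbations must be restricted. We fix $1<\nu\le2$ and define

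$$
\|f\|_s^2=\int\Big(1+\frac{k^2}{16}\Big)\cosh(2sk)|\hat f(k)|^2dk=\frac12\sum_\pm\int\Big(|f|^2+\frac{|f'|^2}{16}\Big)(\xi\pm is)\,d\xi,
$$

$$
N_s(f)=\|f\|_s+\|e^{-\nu\xi}f\|_s .
$$

So $N_\rho(f)<\infty$ requires $f$ to be analytic for $|\operatorname{Im}\xi|<\rho$ and to decay faster than the soliton on the gain side. Noise that has passed through a Gaussian spectral filter and then a Gaussian aperture qualifies for every $\rho$. The soliton itself is analytic only up to $|\operatorname{Im}\xi|=\pi/2$.

The formula on the lines $\xi\pm is$ shows that:

- $\|\bar f\|_s=\|f\|_s$;
- $\|f_1f_2\|_s\le C\|f_1\|_s\|f_2\|_s$;
- a function analytic on the closed strip, and bounded there with its derivative, is a bounded multiplier.

The same properties hold for $N_s$.

### 3.2 Case 1: Effective dispersion below the threshold

**Theorem 2.** *Assume (H), and let $\tau_\infty<\rho_*:=\min(\rho,\pi/2)$. Let*

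$$
0<\mu<\min(\nu,\ \rho_*/\tau_\infty)-1 .
$$

*There are constants $\varepsilon_*,C>0$ with the following property. Suppose that*

$$
u(0)=(1+c)S+\eta_0,\qquad c\in\mathbb C,\qquad |c|\le\varepsilon_0,\qquad |d|\le\varepsilon_0\,p,\qquad N_\rho(\eta_0)+\varepsilon_0\le\varepsilon_* .
$$

*Then the solution of (4) satisfies, for all $z\ge0$,*

$$
\|u(z)-(1+c)S\|_{H^1}\le C\big(e^{-\mu G(z)}N_\rho(\eta_0)+\varepsilon_0\big). \tag{5}
$$

With $\varepsilon_0=0$, the whole perturbation decays exponentially in $G$ and leaves no phase shift. The term $\varepsilon_0$ covers errors in amplitude and depth. For $\rho<\pi/2$ it also covers a small displacement $\xi_0$ of the input, because $\operatorname{sech}(\xi-\xi_0)-e^{-\xi_0}S=O(\xi_0e^{3\xi})$ as $\xi\to-\infty$.

*Proof.* Decreasing $\nu$ if necessary, choose $\rho_0<\rho_*$ such that $1+\mu<\nu$ and $\nu\tau_\infty<\rho_0$. This increases $N_\rho$ by at most a constant factor. Put $B=1+c$ and $\eta=u-BS$. Then

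$$
\eta_z=\mathcal A\eta-\gamma T\eta+F, \tag{6}
$$

$$
F=f_0S^3+S^2(f_1\eta+f_2\bar\eta)+ir\big[S(2B|\eta|^2+\bar B\eta^2)+|\eta|^2\eta\big],
$$

where

$$
f_0=iB[d+r(|B|^2-1)],\qquad f_1=i[g+d+r(2|B|^2-1)],\qquad f_2=irB^2 .
$$

For $\varepsilon_0\le1$ we have $|f_0|\le C\varepsilon_0p$ and $|f_1|+|f_2|\le Cp$, with absolute constants.

*Step 1: propagation of analyticity.* Let $U(z,z')$ be the propagator of $\mathcal A$. It is unitary for $\|\cdot\|_s$. The operator $e^{-\nu\xi}Ue^{\nu\xi}$ is a Fourier multiplier of modulus $\exp(-\nu\Delta G-\nu k\Delta\tau)$, where $\Delta$ denotes the increment over $[z',z]$. Hence

$$
N_{s-\nu\Delta\tau}(Uf)\le\sqrt2\,N_s(f)\qquad(s\ge\nu\Delta\tau).
$$

Let $s(z)\in[0,\rho_0]$ be any function with $s(z')-s(z)\ge\nu\Delta\tau$ for $z'<z$. Put $n(z)=N_{s(z)}(\eta(z))$. The functions $S$ and $T$ are bounded multipliers for $s\le\rho_0<\pi/2$, and $N_{\rho_0}(S^3)<\infty$. So the Duhamel formula for (6) obeys

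$$
n(z)\le\sqrt2\,n(z')+C\int_{z'}^zp\,(\varepsilon_0+n+n^3),
$$

together with the corresponding Lipschitz bound. The contraction principle and uniqueness in $H^1$ give a constant $\delta_0>0$ such that

$$
n(z')+\varepsilon_0\le1\ \text{ and }\int_{z'}^zp\le\delta_0\quad\Longrightarrow\quad n(z)\le2\,(n(z')+\varepsilon_0). \tag{7}
$$

*Step 2: a weight that produces damping.* For $\lambda\ge1$ set

$$
\omega=(1+e^{-2\xi})^{\nu/2}e^{-\lambda T},\qquad j=-\frac{\omega'}\omega=\frac\nu2(1-T)+\lambda S^2,\qquad y=\omega\eta .
$$

We use this weight only for $s\le\pi/8$. On that strip, $1/\omega$, $e^{-\nu\xi}/\omega$ and $\omega/(1+e^{-\nu\xi})$ are bounded multipliers. Thus $\|y\|_s$ is equivalent to $N_s(\eta)$, uniformly in $s$. From (6),

$$
y_z=\mathcal Ay-\gamma qy+ig\big[jy_\xi+\tfrac12(j'+j^2)y\big]+\omega F, \tag{8}
$$

$$
q=T+j=\frac\nu2+\Big(1-\frac\nu2\Big)T+\lambda S^2 .
$$

Let $\langle\cdot,\cdot\rangle_s$ be the inner product of $\|\cdot\|_s$, and put

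$$
Q=\frac12\sum_\pm\int|S|^2\Big(|y|^2+\frac{|y_\xi|^2}{16}\Big)(\xi\pm is)\,d\xi\le2\|y\|_s^2,\qquad Y=\big\||\partial_\xi|^{1/2}y\big\|_s^2 .
$$

We estimate the terms of (8) in turn.

(i) For $|\operatorname{Im}\xi|\le\pi/8$ we have $|T|\le1$ and $|\arg\cosh\xi|\le\pi/8$. Therefore

$$
\operatorname{Re}q\ge\nu-1+\frac{\lambda|S|^2}{\sqrt2},\qquad |q'|\le\frac52\lambda|S|^2 .
$$

Also $|y||y_\xi|/16\le\frac18(|y|^2+|y_\xi|^2/16)$, and $1/\sqrt2-5/16>1/3$. Hence

$$
\operatorname{Re}\langle qy,y\rangle_s\ge(\nu-1)\|y\|_s^2+\tfrac13\lambda Q .
$$

(ii) The weight $\omega$ is real on the real axis, so the linear part of $\omega F$ is $S^2(f_1y+f_2\bar y)$. Conjugation exchanges the two lines, and $|S|$ is the same on both. Thus

$$
|\langle S^2(f_1y+f_2\bar y),y\rangle_s|\le C_0\,p\,Q,
$$

where $C_0$ is an absolute constant. **Fix $\lambda=\max(1,3C_0K)$.**

(iii) On each line, multiplication by $j$ is bounded on $H^{1/2}$, and $\partial_\xi$ maps $H^{1/2}$ to $H^{-1/2}$. Applying this to $y$ and to $y_\xi$ gives

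$$
|\langle jy_\xi+\tfrac12(j'+j^2)y,\,y\rangle_s|\le C_1(Y+\|y\|_s^2),
$$

where $C_1$ depends only on $\lambda$ and $\nu$. **Fix $\Lambda=\max(\nu,C_1)$.**

(iv) The rest of $\omega F$ is

$$
f_0\omega S^3+ir\big[S\omega^{-1}(2B|y|^2+\bar By^2)+\omega^{-2}|y|^2y\big].
$$

Its norm is at most $Cp(\varepsilon_0+\|y\|_s^2+\|y\|_s^3)$.

*Step 3: choice of the strip.* Put $s_1=\min(\pi/8,\rho_0-\nu\tau_\infty)>0$. Since $\tau_\infty<\infty$, we can choose $z_1$ with $\Lambda(\tau_\infty-\tau(z_1))\le s_1/2$. Define

$$
s(z)=\begin{cases}\rho_0-\nu\tau(z),&z<z_1,\\ s_1-\Lambda(\tau(z)-\tau(z_1)),&z\ge z_1 .\end{cases}
$$

This function is admissible in Step 1, and $s_1/2\le s\le\pi/8$ for $z\ge z_1$.

We have $k\sinh 2sk\ge(|k|-1/s)\cosh2sk$. For $z\ge z_1$, the shrinking of the strip therefore contributes at most $-\Lambda g(Y-\|y\|_s^2/s)$ to $\frac12\frac d{dz}\|y\|_s^2$. The operator $\mathcal A$ contributes nothing.

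By the choice of $\Lambda$, the shrinking absorbs the term $C_1gY$. By the choice of $\lambda$, the damping $\gamma\lambda Q/3$ absorbs $C_0K\gamma Q$. So, while $\|y\|_s\le1$,

$$
\frac d{dz}\|y\|_s\le\big[-(\nu-1)\gamma+C(g+p_0)+C\gamma\|y\|_s\big]\|y\|_s+C\varepsilon_0p. \tag{9}
$$

To justify the differentiation, replace $s$ by $s-\delta$. On that smaller strip $y$ and all its $\xi$-derivatives are $C^1$ in $z$. The constants are uniform, so we may integrate and let $\delta\downarrow0$.

Now $g+p_0\in L^1$, $\mu<\nu-1$, and

$$
\int_{z_1}^ze^{-\mu(G(z)-G(z'))}p(z')\,dz'\le\|p_0\|_{L^1}+K/\mu .
$$

By (9), there are constants $\varepsilon_1\in(0,1/2)$ and $C_2\ge1$ such that, if $n\le\varepsilon_1$ on $[z_1,z]$, then

$$
n(z)\le C_2\big(e^{-\mu(G(z)-G(z_1))}n(z_1)+\varepsilon_0\big). \tag{10}
$$

*Step 4: continuation.* Finitely many applications of (7) give $n\le C(N_\rho(\eta_0)+\varepsilon_0)$ on $[0,z_1]$. Choose $\varepsilon_*$ so small that $4C_2(n(z_1)+\varepsilon_0)\le\varepsilon_1$.

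Suppose (10) holds up to some $z'$. Then (7) gives $n\le\varepsilon_1$ on the next interval with $\int p\le\delta_0$, so (10) holds there as well. These intervals exhaust $[z_1,\infty)$. Since $\|\eta\|_{H^1}\le4n$, we obtain (5). ∎

### 3.3 Case 2: Effective dispersion above the threshold

The threshold has a simple interpretation. A component of wave number $k$ enters with amplitude $e^{-\rho k}$ and travels $k\tau_\infty$ widths into the gain region. The guide overtakes it when $G\approx k\tau_\infty$, by which time its amplitude is $e^{(\tau_\infty-\rho)k}$. The next theorem makes this rigorous. It allows $\tau_\infty=\infty$.

**Theorem 3.** *Assume (H), and let $d=0$ and $\rho>0$.*

*(a) If $\rho/\tau_\infty-1<\mu\le1$, then the linearization of (4) at $S$ satisfies no bound of the form*

$$
\|\eta(z)\|\le Ce^{-\mu G(z)}N_\rho(\eta(0)),\qquad z\ge0. \tag{11}
$$

*In particular, the soliton is linearly unstable when $\tau_\infty>\rho$.*

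*(b) Let $\tau_\infty>\rho$. Suppose that for each $\delta>0$ there is $p_\delta\in L^1$ with $|r|\le p_\delta+\delta\gamma$. Then there are $\delta_*>0$ and inputs with $N_\rho(u(0)-S)\to0$ for which*

$$
\sup_z\inf_\theta\|u(z)-e^{i\theta}S\|_{H^1}>\delta_* .
$$

*Proof.* For $k\ge1$ and $D>0$, let $f$ solve $f_z=\mathcal Af$ with $f(0)=\pi^{-1/4}e^{-(\xi+D)^2/2-ik\xi}$. Then $\|f\|=1$ and

$$
|f|^2=\frac{e^{-(\xi+L)^2/(1+\tau^2)}}{\sqrt{\pi(1+\tau^2)}},\qquad L=D+k\tau-G .
$$

Consequently

$$
\|e^{\ell\xi}f\|=e^{-\ell L+\ell^2(1+\tau^2)/2},\qquad N_\rho(f(0))\le Cke^{\rho k+\nu D}. \tag{12}
$$

(a) The linearized equation is

$$
\eta_z=\mathcal A\eta+\gamma\eta+\big[-\gamma(1+T)\eta+igS^2\eta+irS^2(\eta+\bar\eta)\big].
$$

The bracket is bounded by $Cp\,e^{\ell\xi}|\eta|$, uniformly for $0\le\ell\le2$. Take $\eta(0)=f(0)$ and put $I=e^{-G}\int\eta\bar f\,d\xi$. Then $I(0)=1$ and

$$
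|I'|\le Cp\,e^{-G}\|\eta\|\,\|e^{\ell\xi}f\|. \tag{13}
$$

Suppose that (11) holds. Choose $z_1$ such that $\tau_1=\tau(z_1)$ satisfies $\rho<(1+\mu)\tau_1$.

On $[0,z_1]$, Gronwall's inequality bounds $\|\eta\|$ independently of $k$ and $D$, and $L\ge D-G(z_1)$. Using (13) with $\ell=1$, we fix $D$ so large that $|I(z_1)-1|\le1/4$ for all $k$.

For large $k$, choose $Z>z_1$ with $G(Z)=\tau_1k$. On $[z_1,Z]$ take $\ell=2\tau_1/\tau\le2$. Then $-\ell L\le-2\tau_1k+2G$ and $\ell^2(1+\tau^2)\le4+4\tau_1^2$. By (11)–(13) and $\mu\le1$,

$$
|I'|\le Ckp\,e^{\rho k-2\tau_1k+(1-\mu)G}\le Ckp\,e^{-[(1+\mu)\tau_1-\rho]k}.
$$

Since $\int_0^Zp\le Ck$, we get $|I(Z)|\ge1/2$ for large $k$. On the other hand, (11) gives

$$
|I(Z)|\le e^{-G(Z)}\|\eta(Z)\|\le Cke^{-[(1+\mu)\tau_1-\rho]k}\to0,
$$

which is a contradiction.

(b) Choose $\sigma_0>0$, $\tau_2$ and $z_1$ with $\rho+\nu\sigma_0<\tau_2<\tau_1=\tau(z_1)$. Set $D=\sigma_0k$, choose $Z$ with $G(Z)=\tau_2k$, and put

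$$
E(z)=e^{G(z)-G(Z)},\qquad \zeta=Ef,\qquad u(0)=S+\zeta(0).
$$

By (12), $N_\rho(\zeta(0))\to0$ as $k\to\infty$.

For large $k$ we have $G\le D/2$ on $[0,z_1]$ and $G\le(\tau_2/\tau_1)k\tau$ on $[z_1,Z]$. Hence $L\ge c_*k(1+\tau)$ on $[0,Z]$ for some $c_*>0$. Taking $\ell=1/(1+\tau)$ in (12) gives

$$
\|\min(1,e^\xi)f\|\le2e^{-c_*k}. \tag{14}
$$

Suppose the orbital distance stays at most $\delta_*\le1$ on $[0,Z]$. Then $\big||u|-S\big|\le\delta_*$ pointwise. The error $\phi=u-S-\zeta$ satisfies $\phi(0)=0$ and

$$
\phi_z=\mathcal A\phi-\gamma T\phi+i\big[gS^2+r(|u|^2-S^2)\big]\phi+\big[igS^2-\gamma(1+T)\big]\zeta+ir(|u|^2-S^2)(S+\zeta).
$$

The real potential multiplying $i\phi$ drops out of the $L^2$ balance. Moreover, $\big||u|^2-S^2\big|\le(2S+\delta_*)(|\zeta|+|\phi|)$ and $|\zeta|\le E\le1$. With (14), this gives

$$
\frac d{dz}\|\phi\|\le(\gamma+6|r|)\|\phi\|+CpEe^{-c_*k}+\delta_*pE^2 .
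$$

Fix $\delta$ with $6\delta\le\min(1/2,\,c_*/2\tau_2)$. Then $\exp\int_z^Z(\gamma+6|r|)\le CE(z)^{-1-6\delta}$, so

$$
\|\phi(Z)\|\le Cke^{-c_*k/2}+C\delta_*\int_0^ZpE^{1/2}\le o(1)+C_3\delta_*,
$$

where $C_3$ is independent of $k$ and $\delta_*$.

By (14), $\int S|f(Z)|\,d\xi\to0$. Pairing $u(Z)-e^{i\theta}S$ with $f(Z)$ therefore gives $\delta_*\ge1-C_3\delta_*-o(1)$. This is false for $\delta_*<1/(1+C_3)$ and large $k$. ∎

For $\rho\le\pi/2$, Theorems 2 and 3 place the threshold exactly at $\tau_\infty=\rho$. They also determine the rate. If (5) holds, then differentiating the flow at $S$ gives (11). Hence, for $\tau_\infty<\rho<\nu\tau_\infty$ and $\rho\le\pi/2$, the supremum of the admissible $\mu$ is exactly $\rho/\tau_\infty-1$.

The solitons of [8] with infinite total gain satisfy (H) and have $\tau_\infty=\infty$. They remain linearly unstable in every one of these analytic classes.

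## 4 Nonlinear tunneling effect

We now take a constant gain strength $\gamma=\gamma_0>0$ of any size. The decay in (5) is then $e^{-\mu\gamma_0z}$. Let $m_0=m(0)$, and measure the input chirp by

$$
\chi=m_0\,m'(0)/\beta(0).
$$

**Corollary 1.** *Let $\beta>0$, bounded $R$, $\alpha\ge0$ and $P>0$ be arbitrary.*

*(a) If $\chi>2/\pi$, the soliton (3) exists for all $z\ge0$. It is exponentially stable, in the sense of Theorem 2, for every $\rho>1/\chi$.*

*(b) Suppose that $\alpha=0$, $\int_0^\infty\beta=\infty$, $\chi>0$ and $\rho\le\pi/2$. Then the soliton is exponentially stable if $\chi\rho>1$ and nonlinearly unstable if $\chi\rho<1$.*

*Proof.* By (2), $m'/\beta$ is nondecreasing while $m>0$. Hence

$$
m\ge m_0+\frac{\chi}{m_0}\int_0^z\beta,\qquad\text{and so}\qquad \tau_\infty\le\frac1\chi .
$$

The function $r$ is bounded, so (H) holds with $p_0=g$, and Theorem 2 applies. In case (b) both inequalities are equalities and $r\to0$, so Theorem 3(b) applies as well. ∎

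### 4.1 Nonlinear barrier/well

Consider the profiles of [8], without ($\sigma=0$) or with ($\sigma>0$) a decaying exponential background:

$$
\beta=\beta_0,\qquad R=R_0e^{-\sigma z}+h\operatorname{sech}^2[\kappa(z-z_0)].
$$

With no tapering, (2) gives $m=m_0+\chi\beta_0z/m_0$ and $\tau_\infty=1/\chi$. For $\chi>2/\pi$, the soliton crosses the barrier or well without radiating, keeps its power, and is exponentially stable.

The threshold does not depend on $h$, $\kappa$, $z_0$, $P$ or $\gamma_0$. The well may even be deep enough to change the sign of $R$. In the same medium with $\sigma=0$, the soliton of [8] has $g\propto R^2/\beta$ and $\tau_\infty=\infty$. By Proposition 1 and Theorem 3(a), it is unstable for every $b\neq0$.

### 4.2 Dispersion barrier/well

Now let

$$
\beta=\beta_0e^{-\sigma z}+h\operatorname{sech}^2[\kappa(z-z_0)]>0,
$$

with any bounded $R$. For $\sigma=0$, Corollary 1 again gives stable tunneling at every height, with the same threshold $\chi\rho=1$.

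For $\sigma>0$ the beam does not need to spread. Take $\alpha=b=x_0=0$ and constant $m$. Then (3) becomes

$$
\psi=\sqrt{\frac P{2m}}\,\operatorname{sech}\Big(\frac xm+\gamma_0z\Big)e^{i\tau/2},\qquad \tau_\infty=\frac1{m^2}\Big[\frac{\beta_0}\sigma+\frac h\kappa(1+\tanh\kappa z_0)\Big].
$$

The guide is straight and tilted. The width, peak intensity and gain are constant for all $z$, and $R$ may be constant too. For $\rho\le\pi/2$, the critical barrier height is

$$
h_c=\frac{\kappa\,(\rho m^2-\beta_0/\sigma)}{1+\tanh\kappa z_0}.
$$

The soliton is exponentially stable for $h<h_c$ and linearly unstable for $h>h_c$. If $R\to0$, as for the background $R=R_0e^{-\sigma z}$ used in [8], the instability is also nonlinear. Any given barrier becomes subcritical when $m$ is large enough.

## 5 Conclusion

We have classified the sech solitons matched to a $\mathcal{PT}$-symmetric Rosen–Morse guide, with independent dispersion, nonlinearity, tapering and gain. We have proved that a guide drifting toward its gain side can make them exponentially stable under permanent gain and loss. The threshold is $\tau_\infty=\rho$ for $\rho\le\pi/2$. Stable tunneling through barriers of any height follows.

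The result has the following limits.

- The width and axis of the guide must follow (2), and its depth must do so up to a small error.
- Stability holds for localized analytic perturbations. By Proposition 1, it cannot hold for all $H^1$ perturbations when the total gain is infinite.
- Above the threshold, nonlinear instability is proved under the condition of Theorem 3(b). Without that condition, we prove linear instability only.
- The borderline $\tau_\infty=\rho$ remains open, as does the range $\pi/2\le\tau_\infty\le\rho$ for perturbations more regular than the soliton.
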